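\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Complements without loss of log discrepancy]{Complements without loss of log discrepancy for semi-stable morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

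\begin{abstract}
We show that a semi-stable generalized $\epsilon$-log canonical pair of Fano-type has a strong $\epsilon$-log canonical complement of bounded index exactly when its base has one. This gives the optimal value $\delta=\epsilon$ in a theorem of Filipazzi and Moraga. It also removes their restrictions on the coefficients and on the moduli part, and the dependence on the dimension of the base. For an arbitrary Fano-type contraction, with $\epsilon$ rational and finitely many vertical coefficients, we obtain $\delta=\epsilon$ as soon as the Cartier index is bounded at the points where the fibers have log canonical threshold less than $\epsilon$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complements go back to Shokurov's work on threefold flips \cite{Sho92}. Given a contraction $X\to Z$ of Fano-type, one looks for a member of $|-nK_X|$, with $n$ bounded, that has mild singularities near a chosen fiber. Birkar proved that log canonical complements are bounded \cite{Bir19}, and Filipazzi and Moraga extended this to generalized pairs with coefficients in a set satisfying the descending chain condition \cite[Theorem 1.2]{FM}. If $X$ is $\epsilon$-log canonical, one asks for a $\delta$-log canonical complement with $\delta>0$. The best possible value is $\delta=\epsilon$. In this form, \cite[Conjecture 1.1]{FM} reads as follows (see also \cite{Bir04,CH21,CX}).

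\begin{conjecture}\label{conj}
Fix positive integers $d$ and $p$, a real number $\epsilon\in(0,1)$, and a set $\Lambda\subset[0,1]$ that satisfies the descending chain condition and has $\overline\Lambda\subset\qq$. There is a positive integer $n$ with the following property. Let $f\colon X\to Z$ be a contraction and $(X,B+M)$ a generalized $\epsilon$-log canonical pair of dimension $d$ such that
\begin{itemize}
\item $X$ is of Fano-type over $Z$, and $-(K_X+B+M)$ is nef over $Z$; and
\item $\coeff(B)\subset\Lambda$, and $pM'$ is Cartier.
\end{itemize}
Then $(X,B+M)$ has a strong $(\epsilon,n)$-complement over each $z\in Z$.
\end{conjecture}

Filipazzi and Moraga obtained some $\delta>0$ when $f$ is semi-stable, $\Lambda$ is finite, $M'=0$, and $mK_Z$ is Cartier for a fixed $m$ \cite[Theorem 1.4]{FM}. For ordinary pairs with finitely many coefficients, the existence of some $\delta>0$ has since been proved over curves by Birkar \cite{Bir23}, over surfaces by B.~Chen \cite{Che24}, and in general in \cite{OAI1,OAI2}. These results do not give $\delta=\epsilon$. The optimal value was obtained for projective varieties when $\Lambda$ is finite or $M'=0$ \cite{FM,CX}. Local versions were proved for surfaces \cite{CH21}, toric contractions \cite{Amb22}, exceptional singularities \cite{HLS} and terminal threefold singularities \cite{HLL}.

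Our first theorem gives the optimal form of \cite[Theorem 1.4]{FM}. It shows that, for a semi-stable morphism, the only obstruction comes from the base.

\begin{theorem}\label{thm-ss}
In the setting of Conjecture~\ref{conj}, assume that $f$ is semi-stable for $(X,B+M)$, of relative dimension $r$. Let $m$ be a positive integer.
\begin{enumerate}
\item If $Z$ has a strong $(\epsilon,m)$-complement at $z$, then $(X,B+M)$ has a strong $(\epsilon,mn)$-complement over $z$, where $n$ depends only on $r,p,\epsilon$ and $\Lambda$. The assumption on $Z$ holds whenever $mK_Z$ is Cartier.
\item If $(X,B+M)$ has a strong $(\epsilon,m)$-complement over $z$, then $Z$ has a strong $(\epsilon,m')$-complement at $z$, where $m'$ depends only on $m,r,p,\epsilon$ and $\Lambda$.
\end{enumerate}
\end{theorem}

We deduce (1) from a relative statement in which the base is an arbitrary normal variety. Here $\rho_E\geq0$ denotes the log discrepancy of $E$ relative to $Z$, which is defined in \S\ref{sub-ss}.

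\begin{theorem}\label{thm-rel}
Fix $r\geq0$, and fix $p,\epsilon,\Lambda$ as in Conjecture~\ref{conj}. There is a positive integer $n$ with the following property. Let $Z$ be a normal affine variety, and let $f\colon X\to Z$ be semi-stable for $(X,B+M)$, of relative dimension $r$. Assume that
\begin{itemize}
\item over some non-empty open subset of $Z$, the variety $X$ is of Fano-type and $(X,B+M)$ is generalized $\epsilon$-log canonical;
\item $L=-(K_{X/Z}+B+M)$ is nef over $Z$; and
\item $\coeff(B)\subset\Lambda$, and $pM'$ is Cartier.
\end{itemize}
Then, for every prime divisor $E$ over $X$,
\[
\rho_E-\tfrac1n\ord_E|nL|\ \geq\
\begin{cases}\epsilon&\text{if $E$ is horizontal over $Z$,}\\ 0&\text{if $E$ is vertical over $Z$.}\end{cases}
\]
\end{theorem}

The third theorem does not assume semi-stability, or even flatness. Let $x\in X$ be a point, closed or not, whose image $z$ is not the generic point of $Z$. Let $\lct_x(f)$ be the generalized log canonical threshold at $x$ of the ideal $\mathfrak m_z\OO_{X,x}$ with respect to $(X,B+M)$.

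\begin{theorem}\label{thm-gen}
Let $m$ be a positive integer and $c\in[\epsilon,1)$ a rational number. Conjecture~\ref{conj} holds, with $n$ depending also on $m$ and $c$, for the contractions such that
\begin{itemize}
\item the vertical part of $mB$ is integral; and
\item $m(K_X+B+M)$ is Cartier at every point $x$ with $\lct_x(f)<c$.
\end{itemize}
\end{theorem}

Two extreme cases of Theorem~\ref{thm-gen} follow from known arguments. If the Cartier index is bounded everywhere, one uses effective base point freeness. If $\lct_x(f)\geq c$ everywhere, one adds a multiple of the fiber to the boundary, as in \cite{FM,Bir23,Che24}. In general neither argument applies, see Example~\ref{ex-toric}.

We give three applications. The first removes the integer $m$ for some bases.

\begin{corollary}\label{cor-base}
Conjecture~\ref{conj} holds for semi-stable morphisms onto curves, surfaces and terminal threefolds. For every $k$, it holds for all semi-stable morphisms with $\dim Z=k$ if and only if it holds in dimension $k$ for $X=Z$ and $B=M'=0$.
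\end{corollary}

The second says that the complement can be chosen to be semi-stable itself.

\begin{corollary}\label{cor-family}
In Theorem~\ref{thm-rel}, assume that $M'=0$, and let $z\in Z$ be a closed point. Then, with $n$ depending only on $r,\epsilon,\Lambda$ and after shrinking $Z$ around $z$, there is $B^+\geq B$ such that $n(K_{X/Z}+B^+)\sim0$, all fibers of $(X,B^+)\to Z$ are semi-log canonical, and the generic fiber is $\epsilon$-log canonical.
\end{corollary}

The third says that, over a smooth base, semi-stability is only needed where the Cartier index is large.

\begin{corollary}\label{cor-mixed}
Conjecture~\ref{conj} holds, with $n$ depending also on $m$, if $Z$ is smooth and each point $x\in X$ outside the generic fiber satisfies one of the following:
\begin{itemize}
\item $m(K_X+B+M)$ is Cartier at $x$; or
\item $(X,B+f^*H+M)$ is generalized log canonical at $x$ for some smooth divisor $H$ through $f(x)$.
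\end{itemize}
\end{corollary}

We do not prove Conjecture~\ref{conj} in general. By Corollary~\ref{cor-base}, dropping the assumption on $Z$ from Theorem~\ref{thm-ss}(1) amounts to proving the conjecture for all $\epsilon$-log canonical singularities.

The proof of Theorem~\ref{thm-rel} starts, as in \cite{FM}, from log canonical complements over curves. We then show that the relevant sections form a vector bundle on a resolution of $Z$, and that this bundle descends to $Z$. This step is close to Koll\'ar's theory of divisorial sheaves in locally stable families \cite[Chapter 4]{Kol23}. For Theorem~\ref{thm-gen}, we prove effective freeness along the locus where the fiber is very singular, by the method of Kawamata, Shokurov and Koll\'ar (cf.\ \cite{Kol93}). The connectedness principle then controls the rest of the fiber. This use of connectedness follows \cite{PS01,Bir19}.

\section{Preliminary results}

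The ground field is algebraically closed of characteristic zero, and divisors have rational coefficients. A contraction $f\colon X\to Z$ is a projective morphism of normal quasi-projective varieties with $f_*\OO_X=\OO_Z$. Our statements are local on $Z$, so we take $Z$ affine. The words nef, big and ample are meant over $Z$. The letters $p,\epsilon,\Lambda$ always have the same meaning as in Conjecture~\ref{conj}, and we assume $0\in\Lambda$.

\subsection{Divisors and linear series}

For a $\qq$-Cartier divisor $L$ on $X$, we set
\[
|L|=\{L+\divi(s)\mid 0\neq s\in H^0(X,\lfloor L\rfloor)\}.
\]
Its members are effective $\qq$-Cartier divisors, and $\Bs|L|$ is the intersection of their supports. A general member is given by a general linear combination of finitely many generators of the $\OO(Z)$-module $H^0(X,\lfloor L\rfloor)$.

For a prime divisor $E$ over $X$, let $\ord_E|L|$ be the minimum of $\ord_ED$ over $D\in|L|$. It does not change if $Z$ is replaced by an affine open subset meeting the image of $E$. We have $\ord_E|kL|\leq k\ord_E|L|$. Hence an upper bound for $\frac1n\ord_E|nL|$ remains valid when $n$ is replaced by a multiple.

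\subsection{Generalized pairs and complements}

We use the notation of \cite{BZ16,FM}. The moduli part $M$ of a generalized pair $(X,B+M)$ is the push-forward of a nef divisor $M'$ on a birational model $X'\to X$. We also write $M$ for its trace on other models. Generalized log discrepancies are denoted by $a_E(X,B+M)$. A generalized klt pair has a small $\qq$-factorialization \cite[Lemma 4.5]{BZ16}.

A \emph{strong $(\delta,n)$-complement} over $z$ is a divisor $B^+\geq B$ such that, over a neighborhood of $z$, the generalized pair $(X,B^++M)$ is generalized $\delta$-log canonical and $n(K_X+B^++M)\sim0$. Then $n(B^+-B)$ is a member of $|-n(K_X+B+M)|$ over this neighborhood. We always take $n$ divisible by $p$, so the rounding inequality in the definition of \cite{FM} is automatic.

\begin{lemma}\label{lem-crit}
Let $(X,B+M)$ be a generalized pair, $L$ a $\qq$-Cartier divisor, and $n\geq(1-\epsilon)^{-1}$ an integer. Assume that
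\begin{equation}\label{eq-crit}
a_E(X,B+M)-\tfrac1n\ord_E|nL|\geq\epsilon
\end{equation}
for every prime divisor $E$ over $X$. Then $(X,B+\frac1nD+M)$ is generalized $\epsilon$-log canonical for general $D\in|nL|$.
\end{lemma}

\begin{proof}
Take a resolution $\mu\colon W\to X$ on which $M'$ descends and the generators of $H^0(X,\lfloor nL\rfloor)$ span an invertible sheaf. Write $K_W+B_W+M'=\mu^*(K_X+B+M)$. Then $\mu^*D=F+H$, where $F=\sum_{E\subset W}\ord_E|nL|\cdot E$ and $H$ is a general member of a free linear system. We may assume that $B_W+F+H$ has simple normal crossing support. All coefficients of $B_W+\frac1n(F+H)$ are at most $1-\epsilon$.
\end{proof}

The next lemma is a standard perturbation, in the form that we need.

\begin{lemma}\label{lem-approx}
Let $(X,B+M)$ be a $\qq$-factorial generalized klt pair such that $L=-(K_X+B+M)$ is nef and $-K_X$ is big. For each rational $\theta\in(0,1)$, there is a klt pair $(X,\Theta)$ such that
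\begin{itemize}
\item $\Theta\geq\frac12B$;
\item $-(K_X+\Theta)-(1-\theta)L$ is ample; and
\item $|a_E(X,\Theta)-a_E(X,B+M)|\leq\theta\, a_E(X,B+M)$ for every $E$ over $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $-K_X\sim_\qq2A+G$ with $A$ ample and $G\geq0$. Let $\mu\colon W\to X$ be a log resolution of $(X,B+G)$ on which $M'$ descends, and let $F\geq0$ be exceptional with $\mu^*A-F$ ample. Define $B_W$ as above, and $G_W$ by $K_W+G_W=\mu^*(K_X+G)$. For a small rational $s>0$, choose a general effective divisor
\[
R\sim_\qq(1-s)M'+s(\mu^*A-F)
\]
with small coefficients. Set $\Theta=(1-s)B+sG+\mu_*R$. Then $-(K_X+\Theta)\sim_\qq(1-s)L+sA$, which gives the first two properties. Moreover,
\[
\mu^*(K_X+\Theta)=K_W+B_W+Q,\qquad Q=s(G_W+F-B_W)+R.
\]
The sub-pair $(W,B_W)$ is klt and log smooth, and the coefficients of $Q$ are arbitrarily small. So $(W,B_W\pm\theta^{-1}Q)$ are log canonical sub-pairs. This is the third property, and it implies that $(X,\Theta)$ is klt.
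\end{proof}

\begin{lemma}\label{lem-arith}
Fix positive integers $k$, $m$ and $C$. There is a finite set $\mathcal N$ of positive multiples of $m$ such that, for all $b_1,\dots,b_k\in\Lambda$, some $n\in\mathcal N$ satisfies $\{-nb_i\}\leq b_i/C$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, for every $j$ there is a tuple $(b_i^{(j)})$ for which all multiples $n\leq j$ of $m$ fail. After passing to a subsequence, each $b_i^{(j)}$ is non-decreasing in $j$, with a rational limit $b_i$. Let $n$ be a multiple of $m$ with all $nb_i$ integral. For large $j$ we have $\{-nb_i^{(j)}\}=n(b_i-b_i^{(j)})\leq b_i^{(j)}/C$, a contradiction.
\end{proof}

\subsection{Results from the literature}

We use the following boundedness theorems.

\begin{theorem}[{\cite[Theorem 1.2]{FM}}]\label{thm-lc}
The statement of Conjecture~\ref{conj} is true for $\epsilon=0$.
\end{theorem}

\begin{theorem}\label{thm-bdd}
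Fix $d$, $v$ and $\epsilon$. Let $X$ be a $\qq$-factorial projective variety of dimension $d$.
\begin{enumerate}
\item If $(X,\Theta)$ is $\epsilon$-log canonical and $-(K_X+\Theta)$ is ample, then $X$ lies in a bounded family \cite[Theorem 1.1]{Bir21}.
\item Let $(X,\Theta)$ be $\epsilon$-log canonical, $A$ very ample with $A^d\leq v$, and $D\geq0$. If $A-\Theta$ and $A-D$ are pseudo-effective, then $(X,\Theta+tD)$ is log canonical for some $t=t(d,v,\epsilon)>0$ \cite[Theorem 1.8]{Bir21}.
\item Let $X$ be of Fano-type, $A$ very ample with $A^d\leq v$, and $L$ a nef integral divisor with $A^{d-1}\cdot L\leq v$. Then $nL$ is Cartier and base point free for some $n=n(d,v)$ \cite[Lemma 2.25]{Bir19}, \cite[Theorem 1.1]{Kol93}.
\end{enumerate}
\end{theorem}

We also use Kawamata--Viehweg vanishing and three of its relatives.

\begin{theorem}\label{thm-van}
\begin{enumerate}
\item Let $(X,\Omega)$ be klt and $0\leq\Omega'\leq\Omega$. If $G$ is an integral divisor and $G+\Omega'$ is $\qq$-Cartier, then $\OO_X(G)$ is Cohen--Macaulay \cite[Theorem 2]{Kol11}.
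\item Let $(S,\Omega)$ be a log smooth klt pair, and let $\mu\colon S\to V$ and $V\to Z$ be projective, with $Z$ affine. If $R$ is Cartier and $R-(K_S+\Omega)$ is $\qq$-linearly equivalent to the pull-back of an ample divisor on $V$, then $H^i(V,\mu_*\OO_S(R))=0$ for $i>0$ \cite[Theorem 6.3]{Fuj11}.
\item Let $g\colon X\to Y$ be a contraction and $(X,\Omega)$ a pair with $-(K_X+\Omega)$ ample over $Y$. Then the fibers of $\Nklt(X,\Omega)\to Y$ are connected \cite[Theorem 17.4]{K92}.
\end{enumerate}
\end{theorem}

\subsection{Semi-stable families}\label{sub-ss}

Let $f\colon X\to Z$ be a flat contraction whose fibers are reduced, $S_2$, and nodal in codimension one. We call a point of $X$ \emph{special} if it is a generic point, or a singular point of codimension one, of its fiber. Put $K_{X/Z}=K_X-f^*K_Z$, using the flat pull-back of Weil divisors. Consider a divisor $B\geq0$ and a nef divisor $M'$ on a model $X'\to X$ such that
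\begin{itemize}
\item[(a)] $\Supp B$ contains no special point, and $X'\to X$ is an isomorphism over every special point; and
\item[(b)] $K_{X/Z}+B+M$ is $\qq$-Cartier.
\end{itemize}
When we say that $pM'$ is Cartier, we mean on this model $X'$. By (a), every component of $B$ is horizontal.

Let $\pi\colon\tilde Z\to Z$ be a projective resolution, and let $\tilde X=X\times_Z\tilde Z$, with projections $\psi\colon\tilde X\to X$ and $\tilde f\colon\tilde X\to\tilde Z$. A point of codimension one of $\tilde X$ either lies in the generic fiber, or maps to a generic point of a fiber of $f$, where $f$ is smooth. As $\tilde X$ is $S_2$, it is normal. Checking at the same points gives
\[
K_{\tilde X/\tilde Z}+\tilde B+M=\psi^*(K_{X/Z}+B+M),
\]
where $\tilde B$ is the strict transform of $B$.

Let $E$ be a prime divisor over $X$. If $E$ is horizontal, we put $\rho_E=a_E(\tilde X,\tilde B+M)$. If $E$ is vertical, then $\ord_E$ restricts to $e\cdot\ord_P$ on the function field of $Z$, for a prime divisor $P$ over $Z$ and an integer $e\geq1$. We choose $\tilde Z$ containing $P$ and put
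\[
\rho_E=a_E(\tilde X,\tilde B+\tilde f^*P+M).
\]
These numbers do not depend on $\tilde Z$.

\begin{definition}
In this situation, $f$ is \emph{semi-stable for $(X,B+M)$} if $\rho_E\geq0$ for every $E$.
\end{definition}

In \cite{FM}, one has $M'=0$ and asks that the fibers $(X_z,B_z)$ be semi-log canonical. Such a morphism is semi-stable in our sense, by inversion of adjunction \cite{Kaw07} over the generic point of $P$.

\begin{lemma}\label{lem-formula}
Let $f$ be semi-stable for $(X,B+M)$, and let $(Z,\Delta)$ be a pair. For $E$ vertical, with $P$ and $e$ as above,
\[
a_E(X,B+f^*\Delta+M)=\rho_E+e\cdot a_P(Z,\Delta).
\]
For every $P$ there is an $E$ with $e=1$ and $\rho_E=0$. In particular, if $(X,B+M)$ is a generalized $\epsilon$-log canonical pair, then $K_Z$ is $\qq$-Cartier and $Z$ is $\epsilon$-log canonical.
\end{lemma}

\begin{proof}
Write $K_{\tilde Z}+\tilde\Delta=\pi^*(K_Z+\Delta)$. The pull-back of $K_X+B+f^*\Delta+M$ is $K_{\tilde X}+\tilde B+\tilde f^*\tilde\Delta+M$, and $P$ has coefficient $1-a_P(Z,\Delta)$ in $\tilde\Delta$. This gives the formula. A component of $\tilde f^*P$ has $e=1$ and $\rho_E=0$. If $K_X+B+M$ is $\qq$-Cartier, then so is $f^*K_Z$, by (b). So is $K_Z$, because the smooth locus of $f$ surjects onto $Z$. Now take $\Delta=0$.
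\end{proof}

\subsection{Examples}

The Cartier index of $K_X+B+M$ is unbounded in both Theorem~\ref{thm-ss} and Theorem~\ref{thm-gen}.

\begin{example}
Let $a,b,c$ be positive integers with $a^2+b^2+c^2=3abc$. The surface $\mathbb P(a^2,b^2,c^2)$ has a $\qq$-Gorenstein smoothing to $\mathbb P^2$ over a curve \cite{HP10}. This is a semi-stable Fano fibration, and the Cartier index $abc$ of the canonical divisor of its special fiber is unbounded.
\end{example}

\begin{example}\label{ex-toric}
Fix $k\geq1$, and use coordinates $(u,y,t)$ on $\zz^3$. Assign
\begin{itemize}
\item the value $1$ to $(\pm1,0,0)$, $(0,\pm1,0)$ and $(2,k,1)$;
\item the value $\frac34$ to $(2,0,1)$; and
\item the value $\frac14$ to $(1,0,1)$, $(1,k,1)$, $(1,0,2)$ and $(1,2k,2)$.
\end{itemize}
Let $\phi$ be the largest convex positively homogeneous function on $\{t\geq0\}$ that does not exceed these values. Its domains of linearity define a toric threefold $f\colon X\to\mathbb A^1$. The function $\phi$ is the log discrepancy function of a toric pair $(X,B)$ with $4B$ integral and $-(K_X+B)$ ample. Evaluating at the ten vectors shows that
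\[
\phi\geq\max\{\tfrac14u,\ \tfrac58t-u\}+\max\{0,\ -y,\ y-kt\},
\]
with equality for $u\leq t$. Hence $(X,B)$ is $\frac14$-log canonical.

We have $\lct_x(f)<\frac14$ exactly on the divisors of $(1,0,2)$ and $(1,2k,2)$. There the threshold is $\frac18$, and $8(K_X+B)$ is Cartier. So Theorem~\ref{thm-gen} applies with $\epsilon=c=\frac14$ and $m=8$. On the cone spanned by $(1,k,1)$, $(2,0,1)$ and $(2,k,1)$, we have $\phi=\frac34u+\frac1{4k}y-\frac34t$. Thus the Cartier index of $K_X+B$ is divisible by $4k$.
\end{example}

\section{Global strong $(\epsilon,n)$-complements}

In this section we deal with the horizontal divisors. We need the projective case of Conjecture~\ref{conj}. Since \cite[Theorem 1.3]{FM} and \cite{CX} assume that $\Lambda$ is finite or $M'=0$, we include a proof. As in those papers, we pass to the limit of the coefficients.

\begin{lemma}\label{lem-degree}
There is $C=C(d,\epsilon)$ with the following property. Let $(X,B+M)$ be a $\qq$-factorial projective generalized $\epsilon$-log canonical pair of dimension $d$, with $X$ of Fano-type and $L=-(K_X+B+M)$ nef. Then there is a very ample divisor $A$ such that $A^d$, $A^{d-1}\cdot B$ and $A^{d-1}\cdot L$ are at most $C$. Moreover, $\ord_EB\leq C\,a_E(X,B+M)$ for every $E$.
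\end{lemma}

\begin{proof}
Take $\Theta$ from Lemma~\ref{lem-approx} with $\theta=\frac12$. By Theorem~\ref{thm-bdd}(1), there is a very ample $A$ with $A^d$ bounded. A finite projection to $\mathbb P^d$ shows that $|K_X+(d+1)A|\neq\emptyset$, so we may assume that $K_X+A$ is pseudo-effective. The divisors $B$, $M$, $L$ are pseudo-effective, with sum $-K_X$. Hence $A-B$ and $A-L$ are pseudo-effective, which bounds the degrees. Also $A-\Theta=(K_X+A)-(K_X+\Theta)$ is pseudo-effective. Theorem~\ref{thm-bdd}(2) gives $t\ord_EB\leq a_E(X,\Theta)\leq2a_E(X,B+M)$ for a uniform $t>0$.
\end{proof}

\begin{proposition}\label{prop-global}
Conjecture~\ref{conj} holds if $Z$ is a point. In this case, the number of components of $B$ is bounded in terms of $d$, $\epsilon$ and $\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $X$ is $\qq$-factorial. The bound on the number of components follows from Lemma~\ref{lem-degree}, since the positive elements of $\Lambda$ are bounded away from zero.

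Suppose that $(X_i,B_i+M_i)$ is a sequence whose $i$-th term has no strong $(\epsilon,i!)$-complement. After passing to a subsequence, the number of components is constant and each coefficient is non-decreasing. Let $\bar B_i$ be obtained from $B_i$ by replacing each coefficient with its limit. Then $\bar B_i$ has coefficients in a fixed finite set of rational numbers, and $0\leq\bar B_i-B_i\leq\eta_iB_i$ with $\eta_i\to0$. We take $i$ large and drop it from the notation.

By Theorem~\ref{thm-lc}, there is a strong $(0,n_0)$-complement $B^+$ with $n_0$ fixed. Its coefficients lie in $\frac1{n_0}\zz$, so $B^+\geq\bar B$. Thus $\bar L=-(K_X+\bar B+M)$ is pseudo-effective. As $X$ is of Fano-type, an $\bar L$-minimal model program ends with a $\qq$-factorial variety $Y$ of Fano-type on which $\bar L_Y$ is nef.

Add the nef divisor $-(K_X+B+M)$ to the moduli part of $(X,B+M)$. The resulting generalized pair has trivial log canonical divisor, and the same log discrepancies $a_E$ as $(X,B+M)$. The same is then true of its push-forward to $Y$. Lemma~\ref{lem-degree}, applied to this push-forward, gives $\ord_EB_Y\leq Ca_E$. By the negativity lemma, removing the added nef part does not decrease log discrepancies on $Y$. Hence
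\[
a_E(Y,\bar B_Y+M)\geq a_E-\eta\ord_EB_Y\geq(1-C\eta)\epsilon .
\]
In particular, $(Y,\bar B_Y+M)$ is generalized $\frac\epsilon2$-log canonical. By Lemma~\ref{lem-degree} and Theorem~\ref{thm-bdd}(3), there is a fixed $n$ such that $n\bar L_Y$ is Cartier and base point free. We may assume that $p$ divides $n$ and $n\geq(1-\epsilon)^{-1}$. The log discrepancies of $(Y,\bar B_Y+M)$ lie in $\frac1n\zz$. Since $\eta\to0$, they are at least $\epsilon$.

Let $s$ be a general section of $n\bar L_Y$, with divisor $D_Y$. By Lemma~\ref{lem-crit}, $(Y,\bar B_Y+\frac1nD_Y+M)$ is generalized $\epsilon$-log canonical. The program preserves the sections of $n\bar L$, so $D=n\bar L+\divi(s)$ is effective on $X$. We have $n(K_X+\bar B+\frac1nD+M)=\divi(s)$, and likewise on $Y$. So the two generalized pairs have the same log discrepancies, and $\bar B+\frac1nD$ is a strong $(\epsilon,n)$-complement. This is a contradiction.
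\end{proof}

\begin{corollary}\label{cor-hor}
There are integers $k$ and $n_1$, depending only on $r,p,\epsilon,\Lambda$, with the following property. Suppose that the hypotheses of Conjecture~\ref{conj} hold and that $\dim X-\dim Z=r$. Then $B$ has at most $k$ horizontal components, and \eqref{eq-crit} holds for $L=-(K_X+B+M)$, $n=n_1$ and every horizontal $E$.
\end{corollary}

\begin{proof}
Take $k$ and $n_1$ from Proposition~\ref{prop-global} in dimension $r$. Fix a log resolution that contains $E$ and on which $M'$ descends. It restricts to a log resolution of a general closed fiber $X_u$, with the same coefficients. By generic base change, every member of $|n_1L|_{X_u}|$ extends to a member of $|n_1L|$. The order of the extension along $E$ is at most the order of the given member along a component of $E_u$. Now apply Proposition~\ref{prop-global} to $X_u$.
\end{proof}

\section{Local strong $(\epsilon,n)$-complements}

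In this section we prove the three theorems. We begin with the semi-stable case, where the main step is the following descent statement.

\begin{proposition}\label{prop-descent}
In the setting of Theorem~\ref{thm-rel}, let $n$ be a positive multiple of $p$ with $\{nL\}\leq\frac12B$. Let $\pi\colon\tilde Z\to Z$ be a projective resolution, and put
\[
G=\lfloor nL\rfloor,\qquad\tilde G=\lfloor n\psi^*L\rfloor,\qquad\mathcal E=f_*\OO_X(G),\qquad\tilde{\mathcal E}=\tilde f_*\OO_{\tilde X}(\tilde G).
\]
Then the following hold.
\begin{enumerate}
\item Locally on $\tilde Z$, the variety $\tilde X$ is of Fano-type over $\tilde Z$.
\item $\tilde{\mathcal E}$ is locally free, and its formation commutes with base change.
\item $\mathcal E$ is locally free, and $\tilde{\mathcal E}=\pi^*\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde L=\psi^*L$. By Lemma~\ref{lem-formula}, applied over $\tilde Z$ with $\Delta=0$, the generalized pair $(\tilde X,\tilde B+M)$ is generalized klt. To prove (1) and (2), we work over an affine open subset of $\tilde Z$ on which $K_{\tilde Z}\sim0$. Let $q\colon\hat X\to\tilde X$ be a small $\qq$-factorialization, and denote strict transforms by a hat. Since $X$ is generically of Fano-type over $Z$, the divisor $-K_{\hat X}$ is big. Lemma~\ref{lem-approx} gives a klt pair $(\hat X,\Theta)$ with $-(K_{\hat X}+\Theta)$ ample and $\Theta\geq\frac12\hat B\geq\{n\hat L\}$. This proves (1).

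The pair $(\hat X,\Theta-\{n\hat L\})$ is klt, and
\[
\hat G-(K_{\hat X}+\Theta-\{n\hat L\})=n\hat L-(K_{\hat X}+\Theta)
\]
is ample. By Kawamata--Viehweg vanishing for $q$ and for $\tilde f\circ q$, we get $R^i\tilde f_*\OO_{\tilde X}(\tilde G)=0$ for $i>0$.

Add to $\Theta$ a general effective divisor that is $\qq$-linearly equivalent to $-(K_{\hat X}+\Theta)$, and push forward. This gives a klt pair on $\tilde X$ whose boundary is at least $\{n\tilde L\}$. By Theorem~\ref{thm-van}(1), $\OO_{\tilde X}(\tilde G)$ is Cohen--Macaulay. As $\tilde f$ is equidimensional and $\tilde Z$ is smooth,\begin{equation}\label{eq-flat}
\OO_{\tilde X}(\tilde G)\text{ is flat over $\tilde Z$, with maximal Cohen--Macaulay fibers.}
\end{equation}
Together with the vanishing, this proves (2).

Next we identify the fibers of $\tilde{\mathcal E}$. Let $U\subset X$ be the locus where $G$ is Cartier. Near a special point, $K_{X/Z}$ and $nM$ are Cartier and $B=0$, so $G=nL$ is Cartier. In particular, $G$ is Cartier at the generic points of all fibers. Since $Z$ is normal, the Ramanujam--Samuel theorem \cite[\S21.14]{EGA} shows that $G$ is Cartier wherever $f$ is smooth. Thus $X_u\setminus U$ has codimension at least two in $X_u$, for every $u\in Z$.

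On $\psi^{-1}(U)$ we have $\tilde G=\psi^*G$, as one checks at the points of codimension one. Let $\tilde u\in\tilde Z$ be a closed point and $u=\pi(\tilde u)$. By (2) and \eqref{eq-flat},
\begin{equation}\label{eq-fiber}
\tilde{\mathcal E}\otimes k(\tilde u)=H^0\bigl(U\cap X_u,\ \OO_U(G)|_{U\cap X_u}\bigr).
\end{equation}
The right-hand side depends only on $u$.

We prove (3) near a closed point $z\in Z$. Take a Cartier divisor $H$ on $X$ so ample that $R^if_*\OO_X(H)=0$ for $i>0$ and $\OO_X(H-G)$ is globally generated. After a linear equivalence, we may assume that $H-G$ is effective and contains no component of $X_z$. After shrinking $Z$, it contains no component of any fiber. The sheaf $\mathcal H=f_*\OO_X(H)$ is locally free and commutes with base change.

Since $\tilde G\leq\psi^*H$, there is a map $\tilde{\mathcal E}\to\pi^*\mathcal H$. On the fiber at $\tilde u$, it is the map from \eqref{eq-fiber} to
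\[
H^0(U\cap X_u,H)=H^0(X_u,H)
\]
given by multiplication with the equation of $H-G$. This map is injective, and its image depends only on $u$. So $\tilde{\mathcal E}$ is a subbundle of $\pi^*\mathcal H$, and the corresponding morphism from $\tilde Z$ to the Grassmannian of $\mathcal H$ contracts every fiber of $\pi$. Its image is finite and birational over the normal variety $Z$, hence isomorphic to $Z$. Therefore $\tilde{\mathcal E}$ is the pull-back of a locally free sheaf, which must be $\pi_*\tilde{\mathcal E}$. Finally, $\psi_*\OO_{\tilde X}(\tilde G)=\OO_X(G)$ because $L$ is $\qq$-Cartier. Thus $\pi_*\tilde{\mathcal E}=\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rel}]
Let $k$ and $n_1$ be as in Corollary~\ref{cor-hor}. Let $n_0$ be the index given by Theorem~\ref{thm-lc} for $r+1$, $p$ and $\Lambda\cup\{1\}$. Every component of $B$ is horizontal, so there are at most $k$ of them. By Lemma~\ref{lem-arith}, there is a multiple $n$ of $pn_0n_1$, taken from a finite set that depends only on $r,p,\epsilon,\Lambda$, such that
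\[
\{nL\}=\{-nB\}\leq\tfrac12B.
\]
It suffices to prove the inequalities for this $n$, and then to pass to a common multiple of the finite set.

For horizontal $E$, apply Corollary~\ref{cor-hor} over a small smooth open subset of $Z$ on which $K_Z\sim0$.

Let $E$ be vertical. Choose $\tilde Z$ so that $E$ dominates a prime divisor $P\subset\tilde Z$. Fix a log resolution $W$ of $(\tilde X,\tilde B+\tilde f^*P)$ that contains $E$ and on which $M'$ descends. Let $T\subset\tilde Z$ be the intersection of $\dim Z-1$ general hyperplane sections. It is a smooth curve that meets $P$ transversally at a general point $o$. We shrink $T$ around $o$, and denote restriction to $T$ by a subscript.

By Bertini's theorem, $X_T$ is normal and $W_T\to X_T$ is a log resolution with the same coefficients as $W\to\tilde X$. Also $\OO_{\tilde X}(\tilde G)|_{X_T}=\OO_{X_T}(\lfloor nL_T\rfloor)$, and $X_T$ is of Fano-type over $T$ by Proposition~\ref{prop-descent}(1). By semi-stability, $(X_T,B_T+X_o+M_T)$ is generalized log canonical. Its coefficients lie in $\Lambda\cup\{1\}$, and a component $E_T$ of $E\cap W_T$ has log discrepancy $\rho_E$.

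After shrinking $T$ again, Theorem~\ref{thm-lc} gives $D_T\in|nL_T|$ such that
\begin{equation}\label{eq-curve}
(X_T,\ B_T+X_o+\tfrac1nD_T+M_T)\text{ is generalized log canonical.}
\end{equation}
In particular, $\ord_{E_T}D_T\leq n\rho_E$. By Proposition~\ref{prop-descent}(2), the section defining $D_T$ extends to a section $s$ of $\tilde{\mathcal E}$ near $o$. Its divisor $D$ satisfies $\ord_ED\leq\ord_{E_T}D_T$.

By Proposition~\ref{prop-descent}(3), we can write $s=\sum h_is_i$ with $s_i\in H^0(X,G)$ and $h_i\in\OO_{\tilde Z,o}$. We have $\ord_Eh_i\geq0$, since $o\in P$. Hence $\ord_E|nL|\leq\ord_ED\leq n\rho_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ss}]
By Lemma~\ref{lem-formula}, $K_Z$ is $\qq$-Cartier and $Z$ is $\epsilon$-log canonical. So $L=-(K_{X/Z}+B+M)$ is nef. If $mK_Z$ is Cartier, then $0$ is a strong $(\epsilon,m)$-complement of $Z$.

(1) After shrinking $Z$, there is an $\epsilon$-log canonical pair $(Z,\Delta)$ with $m(K_Z+\Delta)\sim0$. Take $n\geq(1-\epsilon)^{-1}$ as in Theorem~\ref{thm-rel}. For vertical $E$, Lemma~\ref{lem-formula} gives
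\[
a_E(X,B+f^*\Delta+M)-\tfrac1n\ord_E|nL|\geq e\cdot a_P(Z,\Delta)\geq\epsilon .
\]
For horizontal $E$, the left-hand side is at least $\epsilon$ by Theorem~\ref{thm-rel}. Let $D\in|nL|$ be general, and put $B^+=B+f^*\Delta+\frac1nD$. By Lemma~\ref{lem-crit}, $(X,B^++M)$ is generalized $\epsilon$-log canonical. Moreover,
\[
mn(K_X+B^++M)=m(D-nL)+nf^*\bigl(m(K_Z+\Delta)\bigr)\sim0 .
\]

(2) Shrink $Z$ so that the complement is defined over all of $Z$. By Corollary~\ref{cor-hor} and Lemma~\ref{lem-arith}, there is a bounded multiple $n\geq(1-\epsilon)^{-1}$ of $mp$ with $\{nL\}\leq\frac12B$. By Proposition~\ref{prop-descent}(3), the sheaf $\mathcal E\otimes\OO_Z(-nK_Z)$ is reflexive. On the smooth locus of $Z$ it agrees with the torsion-free sheaf $f_*\OO_X(\lfloor-n(K_X+B+M)\rfloor)$, so it contains this sheaf. Thus every section of $-n(K_X+B+M)$ is a sum of products of a section of $nL$ and a section of $-nK_Z$.

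Let $P$ be a prime divisor over $Z$, and take $E$ over $P$ with $e=1$ and $\rho_E=0$. Then
\[
a_P(Z,0)-\tfrac1n\ord_P|-nK_Z|\geq a_E(X,B+M)-\tfrac1n\ord_E|-n(K_X+B+M)|\geq\epsilon .
\]
By Lemma~\ref{lem-crit}, $Z$ has a strong $(\epsilon,n)$-complement. Let $m'$ be a common multiple of the finitely many possible values of $n$.
\end{proof}

We now drop semi-stability. The next proposition is an effective base point free theorem for a divisor that is only assumed to be Cartier along a non-klt locus.

\begin{proposition}\label{prop-free}
Let $f\colon X\to Z$ be a contraction, and let $(X,\Theta)$ be a $\qq$-factorial klt pair of dimension $d$ with $-(K_X+\Theta)$ ample. Let $\Gamma_0\sim_\qq0$ be effective, and put $N=\Nklt(X,\Theta+\Gamma_0)$ and $C=2^dd$. Let $L$ be a nef divisor such that
\begin{itemize}
\item $L$ is Cartier along $N$; and
\item $\{jL\}\leq\Theta$ for $1\leq j\leq C$.
\end{itemize}
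Then $\Bs|C!\,L|$ is disjoint from $N$.
\end{proposition}

\begin{proof}
By the base point free theorem, there is a contraction $g\colon X\to Y$ over $Z$ such that $L$ is $\qq$-linearly equivalent to the pull-back of an ample divisor. Fix a closed point $x\in N$, and let $F=g^{-1}(g(x))$. A member of $|jL|$ is numerically trivial on the connected fiber $F$, so its support either contains $F$ or is disjoint from $F$. We will find a member that is disjoint from $F$, with $j\leq C$.

For a positive integer $t$, a \emph{datum of level $t$} consists of an effective divisor $\Gamma$ and a closed subvariety $V\subset N$ such that
\begin{itemize}
\item $tL-(K_X+\Theta+\Gamma)$ is ample;
\item $(X,\Theta+\Gamma)$ is log canonical near $F$; and
\item $V$ is a log canonical center of $(X,\Theta+\Gamma)$ that meets $F$.
\end{itemize}
The log canonical threshold of $\Gamma_0$ near $F$ is at most $1$. Scaling $\Gamma_0$ by it gives a datum of level $1$.

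Let $(\Gamma,V)$ be a datum of level $t$, with $t+d-1\leq C$. We apply tie-breaking (cf.\ \cite[Proposition 8.7.1]{Kol07}). Decrease $\Gamma$ slightly, and add a small multiple of a general ample divisor containing $V$, up to the threshold near $F$. Then all log canonical centers that meet $F$ lie in $V$. A second small perturbation, by an ample divisor on a log resolution, leaves exactly one log canonical place $S$ whose center meets $F$. These changes preserve the level, since ampleness is an open condition. We replace $V$ by the center of $S$.

\smallskip
\emph{Step 1: there are $j\in[t,t+d-1]$ and $D\in|jL|$ with $V\not\subset\Supp D$.}

Let $\mu\colon W\to X$ be a log resolution of $\Theta$, $\Gamma$ and $L$ that contains $S$. Write
\[
K_W+S+\Omega=\mu^*(K_X+\Theta+\Gamma),\qquad R_j=\lceil j\mu^*L-\Omega\rceil .
\]
For $j\geq t$, the divisor $A_j=jL-(K_X+\Theta+\Gamma)$ is ample, and $R_j-S=K_W+\lceil\mu^*A_j\rceil$. By Kawamata--Viehweg vanishing,
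\begin{equation}\label{eq-lift}
H^0(W,R_j)\to H^0(S,R_j|_S)\quad\text{is surjective.}
\end{equation}

Put $\mathcal Q=\mu_*\OO_S(\lceil-\Omega\rceil|_S)$. Since $L$ is Cartier along $V$, we have $\mu_*\OO_S(R_j|_S)=\mathcal Q(jL)$ and
\[
R_j|_S-(K_S+\{\Omega\}|_S)\sim_\qq\mu^*A_j|_S .
\]
By Theorem~\ref{thm-van}(2), $\mathcal Q(jL)$ has no higher cohomology for $j\geq t$. The module $H^0(S,R_j|_S)$ is torsion-free over the coordinate ring of $f(V)$. Its rank is the Euler characteristic of $\mathcal Q(jL)$ on the generic fiber of $V\to f(V)$. So, for $j\geq t$, this rank is a polynomial in $j$ of degree at most $d-1$.

By the uniqueness of $S$, the divisor $\lceil-\Omega\rceil$ is effective over a neighborhood of $g(x)$. As $g(x)\in g(V)$, we get $g_*\mathcal Q\neq0$. Hence $\mathcal Q(jL)$ has a non-zero section for $j$ large and divisible, and the polynomial is not zero. It is therefore non-zero at some $j\in[t,t+d-1]$. By \eqref{eq-lift}, there is $s\in H^0(W,R_j)$ that does not vanish on $S$.

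Along $S$, the divisor $R_j$ agrees with $j\mu^*L$. Along every prime divisor of $X$ other than $S$, we have
\[
\mu_*R_j\leq\lceil jL-\Theta\rceil\leq\lfloor jL\rfloor,
\]
because $\{jL\}\leq\Theta$. So $D=jL+\divi(s)$ is effective and $\ord_SD=0$. This proves Step~1.

\smallskip
\emph{Step 2: if $D$ meets $F$, there is a datum $(\Gamma',V')$ of level $t+j$ with $V'\subsetneq V$.}

In this case $x\in\Supp D$, and $D$ is integral near $x$. Let $\lambda$ be the log canonical threshold of $D$ with respect to $(X,\Theta+\Gamma)$ near $F$. Then $0<\lambda\leq1$. Put $\Gamma'=\Gamma+\lambda D$. The divisor $(t+j)L-(K_X+\Theta+\Gamma')$ is ample.

Consider the log canonical centers of $(X,\Theta+\Gamma')$ that meet $F$. One of them is $V$. All the others lie in $\Supp D$, and there is at least one such. By Theorem~\ref{thm-van}(3), applied to $g$, one of them, say $V''$, meets $V\cap F$. Near $F$, the intersection $V\cap V''$ is a union of log canonical centers \cite[Theorem 9.1]{Fuj11}. Let $V'$ be one that meets $F$. Since $V'\subset\Supp D$, we have $V'\neq V$. This proves Step~2.

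\smallskip
Repeat the two steps, starting from $t_0=1$. The levels satisfy $t_{i+1}\leq2t_i+d-1$, so $t_i+d-1\leq2^id$. The $i$-th center has dimension at most $d-1-i$. Hence the process stops at some $i\leq d-1$, with a member of $|jL|$ that is disjoint from $F$ and has $j\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
The hypotheses pass to a small $\qq$-factorialization, so we assume that $X$ is $\qq$-factorial. Put $L=-(K_X+B+M)$, $a_E=a_E(X,B+M)$ and $C=2^dd$.

By Corollary~\ref{cor-hor}, the number of horizontal components of $B$ is bounded. The vertical part of $mB$ is integral. So Lemma~\ref{lem-arith} gives a bounded multiple $l$ of $mp$ with $\{lL\}\leq\frac1{2C}B$. Let $n_0$ be the index given by Theorem~\ref{thm-lc} for $d$, $p$ and the set $(\Lambda+c\,\zz_{\geq0})\cap[0,1]$. Choose a uniform integer $n\geq(1-\epsilon)^{-1}$ that is divisible by
\begin{itemize}
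\item $n_0$ and the denominator of $c$;
\item $C!\,l$, for all possible values of $l$; and
\item the integers $n_1$ of Corollary~\ref{cor-hor}, for all $r\leq d$.
\end{itemize}
By Lemma~\ref{lem-crit} and Corollary~\ref{cor-hor}, it suffices to prove \eqref{eq-crit} for every vertical $E$.

Fix such an $E$, and let $z$ be the generic point of its image in $Z$. We may shrink $Z$ around $z$. Let $H$ be the divisor of a general linear combination of generators of the ideal $\mathcal I$ of $\overline{\{z\}}$. Then $\ord_Ef^*H\geq1$. We claim that
\begin{equation}\label{eq-alt}
\ord_E|nL|=0\qquad\text{or}\qquad a_E-\tfrac1n\ord_E|nL|\geq c\ord_Ef^*H.
\end{equation}
Either alternative implies \eqref{eq-crit}, since $a_E\geq\epsilon$ and $c\geq\epsilon$.

Take a log resolution of $(X,B+M)$ and $\mathcal I\OO_X$. Let $N$ be the union of the centers on $X$ of the prime divisors $E'$ on this resolution with $a_{E'}<c\ord_{E'}\mathcal I$. As $H$ is general and $c<1$, the set $N$ is the locus where $(X,B+cf^*H+M)$ is not generalized log canonical. Moreover, there is $c_0<c$ such that $N$ is the generalized non-klt locus of $(X,B+tf^*H+M)$ for all $t\in(c_0,c)$.

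Every point $x\in N$ over $z$ has $\lct_x(f)<c$. After shrinking $Z$, we may therefore assume that $mL$ is Cartier along $N$, and that $N$ is either empty or meets $f^{-1}(z)$.

Suppose that $N$ is empty. Then Theorem~\ref{thm-lc} applies to $(X,B+cf^*H+M)$. After shrinking $Z$, it gives $D\in|nL|$ such that $(X,B+cf^*H+\frac1nD+M)$ is generalized log canonical. This is the second alternative in \eqref{eq-alt}.

Suppose that $N$ meets $f^{-1}(z)$, and that \eqref{eq-alt} fails. Choose rational numbers $t<c$ close to $c$, and then $\theta>0$ small, such that $t/(1\pm\theta)\in(c_0,c)$ and
\begin{equation}\label{eq-fail}
(1+\theta)a_E<\tfrac{1-\theta}n\ord_E|nL|+t\ord_Ef^*H .
\end{equation}
Take $\Theta$ from Lemma~\ref{lem-approx}. The comparison of log discrepancies in that lemma gives $\Nklt(X,\Theta+tf^*H)=N$. For $j\leq C$ we have $\{jlL\}\leq j\{lL\}\leq\frac12B\leq\Theta$. By Proposition~\ref{prop-free}, applied to $lL$ and $\Gamma_0=tf^*H$,
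\[
N\cap\Bs|nL|=\emptyset .
\]

Let $D\in|nL|$ be general, and put $\Omega=\Theta+tf^*H+\frac{1-\theta}nD$. Then $-(K_X+\Omega)$ is ample. By Bertini's theorem,
\[
N\subset\Nklt(X,\Omega)\subset N\sqcup\Bs|nL| .
\]
The center of $E$ meets $f^{-1}(z)$. It lies in $\Bs|nL|$, because $\ord_E|nL|>0$. It lies in $\Nklt(X,\Omega)$ by \eqref{eq-fail}. Hence the fiber of $\Nklt(X,\Omega)$ over $z$ is disconnected. This contradicts Theorem~\ref{thm-van}(3), and proves \eqref{eq-alt}.
\end{proof}

\section{Applications}

In this section we prove the three corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor-base}]
The identity morphism is semi-stable, which gives one direction of the equivalence. The other follows from Theorem~\ref{thm-ss}(1), because $Z$ is $\epsilon$-log canonical by Lemma~\ref{lem-formula}.

For the first statement, we need a strong $(\epsilon,m)$-complement of $Z$ at $z$, with $m$ depending only on $\epsilon$. The singularities of $Z$ are isolated. By Lemma~\ref{lem-crit}, it suffices to find a uniform $m$ such that
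\[
a_P(Z,0)-\tfrac1m\ord_P|-mK_Z|\geq\epsilon
\]
for every $P$ centered at a singular point. For curves there is nothing to prove. For surfaces, this follows from the boundedness of $(\epsilon,m)$-complements \cite{CH21}.

At a terminal threefold point, some member $S\in|-K_Z|$ has Du Val singularities \cite[(6.4)]{Rei87}. Then $(Z,S)$ is plt and $K_Z+S$ is Cartier. So $a_P(Z,S)\geq1$, and the inequality holds with $m=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-family}]
By Proposition~\ref{prop-global}, we may assume that $\dim Z>0$. Run the proof of Theorem~\ref{thm-rel} with a divisor $P$ whose center on $Z$ is $z$. Then $X_o=X_z$. By \eqref{eq-curve} and adjunction, $(X_z,B_z+\frac1nD_T|_{X_z})$ is semi-log canonical. By Proposition~\ref{prop-descent}(3), there is $D\in|nL|$ with $D|_{X_z}=D_T|_{X_z}$.

In a proper family of pairs whose relative log canonical divisor is $\qq$-Cartier, the semi-log canonical fibers form an open set \cite[Chapter 4]{Kol23}. We use this twice. First, we may take $D$ to be general. Second, for $B^+=B+\frac1nD$, all fibers of $(X,B^+)$ over a neighborhood of $z$ are semi-log canonical. By construction, $n(K_{X/Z}+B^+)\sim0$. Over the smooth locus of $Z$, the proof of Theorem~\ref{thm-ss}(1) with $\Delta=0$ shows that $(X,B^+)$ is $\epsilon$-log canonical, provided that we take $n\geq(1-\epsilon)^{-1}$.
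\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mixed}]
Choose a rational number $c\in[\epsilon,1)$. A point $x$ that satisfies the second condition has $\lct_x(f)\geq1$. So $m(K_X+B+M)$ is Cartier wherever $\lct_x(f)<c$. The generic point of a vertical component of $B$ cannot satisfy the second condition, since this component has coefficient greater than $1$ in $B+f^*H$. Hence it satisfies the first, and the vertical part of $mpB$ is integral. Now apply Theorem~\ref{thm-gen} with $mp$ in place of $m$.
\end{proof}

\end{document}
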